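# Quantum Field Theory without divergences: Quantum Spacetime at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** An interacting massive scalar field on four-dimensional quantum spacetime is constructed at nonzero coupling. The Hilbert space has positive metric, the Poincaré group acts unitarily, the energy is positive, and all correlation functions at quantum points are finite. Commutators decrease faster than any power at spacelike infinity. The fundamental length can be sent to zero at fixed coupling. Renormalized perturbation theory is then recovered to all orders, scattering amplitudes included.

PACS 11.10.Cd, 11.10.Lm.

---

This paper constructs an interacting relativistic field theory in four dimensions which has no divergences, and in which the coupling is a number and not a formal symbol. Strict locality is replaced by almost locality in the sense of Haag, though it still holds to every order in the coupling.

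Gadiyar [1] proposed that a fundamental length $L$ could remove the divergences, preserve relativity and quantum theory, and return the usual theory as $L\to0$. He derived a Gaussian factor in the propagator, which makes each Euclidean graph finite. Theories with such factors have a finite, covariant and unitary S-matrix in each order of perturbation theory [2]. The quantum spacetime of Doplicher, Fredenhagen and Roberts also gives a finite perturbation series, but there the interaction breaks Lorentz invariance [3].

Less is known beyond perturbation theory. Wedge-local deformations have elastic scattering which is not Lorentz invariant. Other covariant models are only weakly local, or have no established locality property, and almost local fields have been studied through their lowest Wightman functions [4]. Lattice $\phi^4$ theory has Gaussian scaling limits, and the existence of a local theory with the $\phi^4$ series remains a conjecture [5]. To our knowledge no Poincaré covariant, almost local field with nontrivial scattering has previously been constructed in four dimensions.

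The method comes from relativistic few-body theory [6]. Sokolov, Coester and Polyzou obtained cluster separability for a bounded number of particles. Polyzou also outlined a sequence of separate models for increasing energies, in which the earlier models fix the cluster limits of the later ones [7]. The induction on energy used below is his idea. What is new is an inductive step which controls smoothness and extends the preceding theory, so that a limit exists. The field and the agreement with perturbation theory are also new.

We begin with spacetime. The coordinates of [1] obey $[\hat x_\mu,\hat x^\#_\nu]=i\eta_{\mu\nu}L^2$ and act on $L^2(\mathbb R^4)$, with $\hat x^\#_\nu=-iL^2\partial_\nu$. The Gaussian of [1] is unbounded in Minkowski signature, so we use other coherent states. Let $\mathcal Z$ be the space of functions on $\mathbb R^4$ with Fourier transform in $C_c^\infty$. Fix a unit vector $\xi\in\mathcal Z$, and call the Poincaré transforms of $L^{-2}\xi(x/L)$ quantum points. The average of a field $\varphi(\hat x)$ in the quantum point labelled by $g$ is
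$$
\Phi_L(g)=\varphi(k_L\circ g^{-1}),\qquad k_L(x)=L^{-4}|\xi(x/L)|^2\in\mathcal Z. \tag{1}
$$
We therefore need a covariant field with test functions in $\mathcal Z$.

Let $\mathcal F$ be the Fock space of a neutral scalar particle of mass $m>0$, with vacuum $\Omega$. A *perturbative field* is a formal series $\phi=\sum\lambda^k\phi_k$ of operator-valued distributions on a dense invariant domain in $\mathcal F$ containing $\Omega$, with these properties:

- $\phi_0$ is the free field.
- $\phi$ is Hermitian, commutes with itself at spacelike separation, and is a scalar under the free representation of the Poincaré group.
- Each order of $\phi(x_1)\cdots\phi(x_n)\Omega$ is a tempered distribution with values in $\mathcal F$.

The strong adiabatic limit of Epstein and Glaser [8] supplies such a series for massive $\lambda\phi^4$ theory renormalized on the mass shell. We subtract a constant so that $\langle\Omega,\phi\,\Omega\rangle=0$.

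**Theorem.** *Let $\phi$ be a perturbative field. For every real $\lambda$ there are a Hilbert space $\mathcal H$, a continuous unitary representation $U$ of the proper orthochronous Poincaré group, and operators $\varphi(h)$, linear in $h\in\mathcal Z$, with the following properties.*

*(i) The energy is positive. $\mathcal H$ is the sum of the vacuum, one particle of mass $m$ and spin zero, and a part of mass at least $9m/5$.*

*(ii) Let $\mathcal H_R$ be the subspace of energy at most $R$. Then $\varphi(h)$ maps $\mathcal H_R$ boundedly into some $\mathcal H_{R'}$, continuously in $h$. It is symmetric for real $h$, and $U(g)\varphi(h)U(g)^*=\varphi(h\circ g^{-1})$.*

*(iii) Let $h'_a$ be the translate of $h'$ by $a$. For all $R$, $s$ and $b<1$,*
$$
\big\|[\varphi(h),\varphi(h'_a)]\big|_{\mathcal H_R}\big\|\le C(1+|a|)^{-s}\qquad(|a^0|\le b|\mathbf a|).
$$

*(iv) $\langle\Omega,\varphi(h_1)\cdots\varphi(h_n)\Omega\rangle$ is smooth in $\lambda$. Its Taylor series at zero is $\langle\Omega,\phi(h_1)\cdots\phi(h_n)\Omega\rangle$.*

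*(v) For small $|\lambda|$ there are incoming and outgoing states with any number of particles. Amplitudes between smooth wave packets with disjoint compact momentum supports are smooth in $\lambda$, and their Taylor series are the perturbative amplitudes.*

The proposal of [1] follows for these interactions. By (ii) the fields (1) are covariant operators, and all their correlation functions are finite, even at coincident points. Since $h*k_L\to h$ in $\mathcal Z$, the limit $L\to0$ exists at fixed $\lambda$, and by (iv) it reproduces the usual series. In $\phi^4$ theory the tree amplitudes $2\to2$ and $2\to4$ are not identically zero. So for small $\lambda\ne0$ the exact theory has scattering and particle production.

The proof introduces a length in a second Lorentz invariant way, through a bound $M<E$ on the invariant mass, and then raises $E$ step by step. We write $P=(H,\mathbf P)$, $\mathbf J$ and $\mathbf K$ for the generators, and $M=\sqrt{P^2}$.

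We first need operators whose behaviour on separated clusters can be read off. Write vectors of $\mathcal F$ as symmetric functions of $x=(\mathbf x_1,\dots,\mathbf x_n)$, with measure $d^{3n}x/n!$. A *cluster kernel* is symmetric in the points of $x$ and in those of $y$, vanishes beyond some particle number $N$, and has the form
$$
A(x,y)=\sum_\pi a_\pi(x,y). \tag{2}
$$
Here $\pi$ runs over partitions of the points of $x$ and $y$ into blocks, each meeting both $x$ and $y$. Choose a base point in each block. Then $a_\pi$ must be a polynomial in the base points, with coefficients that are Schwartz functions of the positions relative to them. The degree of the polynomial is the *order*.

To describe fields we allow extra points, called *pins*. A block with a pin need not meet $x$ or $y$, and its base point is a pin. A single pin sits at the origin. Other pin positions will occur only in order zero.

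The $a_\pi$ are unique. Indeed, suppose that (2) vanishes, take a nonzero term with the most blocks, and move its blocks apart in generic directions. All other terms decrease rapidly, so this term, being a polynomial, must vanish. We call $A$ *connected* if only the one-block term occurs.

Now colour the points with two colours, and keep the terms whose blocks are monochrome. This gives a kernel $\Delta A$ on $\mathcal F\otimes\mathcal F$, which describes $A$ on two distant clusters. A single pin is given the first colour. Let $\Delta'A$ be the part in which both colours occur. Thus $A$ is connected exactly when $\Delta'A=0$.

Let $\mathcal C$ consist of the operators with bounded particle number for which $A\chi(\mathbf P)$ has a cluster kernel, smooth in $\lambda$, for every $\chi\in C_c^\infty$. With a pin, $A$ is a form and we put $\chi(\mathbf P)$ on both sides. Let $\tau A$ be the Taylor series at $\lambda=0$. We call $A$ *negligible* if $\Delta'A=0$ and $\tau A=0$. Multiplication by $\mathbf J$, by smooth functions of $\mathbf P$, or by the mean position $\mathbf X_0$ preserves $\mathcal C$ and the partition type of each term.

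The complement of the vacuum is $L^2(\mathbb R^3)\otimes\mathfrak h$. The first factor carries $\mathbf P$ and $\mathbf X_0=i\nabla_{\mathbf P}$, and $\mathfrak h$ carries the relative positions. A translation invariant operator is a family $A(\mathbf P)$ on $\mathfrak h$. The connected ones are exactly the smooth families of Schwartz kernels.

Three facts about this class are needed.

**(A)** *Products of cluster kernels are cluster kernels, orders at most add, and $\Delta$ and $\Delta'$ are multiplicative.*

In a product of two terms, join the blocks that share an intermediate point. A joined block has a pin or meets both outer configurations. The relative coordinates of the two factors control those of the joined blocks. Hence the integrand has the required Schwartz form, and so has its integral. The result is monochrome exactly when the intermediate points can be coloured so that both factors are, and that colouring is unique. The identity $\binom{l}{l_1}/l!=1/(l_1!\,l_2!)$ gives the measure of $\mathcal F\otimes\mathcal F$. This proves (A), and shows that negligible operators form an ideal.

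**(B)** *Let $D$ be a two-colour kernel with both colours present. Suppose that $(\Delta'\otimes1)D=(1\otimes\Delta')D$ and, if there is no pin, that $D$ is symmetric in the colours. Then $D=\Delta'A$ for a unique $A$ without connected term.*

For a given $\pi$, each division of its blocks into two groups offers a candidate for $a_\pi$. By hypothesis the divisions $S_1S_2|S_3$ and $S_1|S_2S_3$ offer the same one. Take for $S_1$ a fixed block, the pinned one if there is a pin. All candidates then equal the one which separates this block from the rest, and this common value defines $a_\pi$.

**(C)** *Let $A$ be a Hermitian unpinned cluster kernel of order $d\le1$, smooth in time and in parameters. Then $\dot\psi=iA\psi$ has a unitary propagator which preserves Schwartz space and acts on it smoothly in the parameters. For translation invariant $A$ the same holds on $\mathfrak h$, along any smooth path $\mathbf P(t)$. If $d=0$ and $f$ is smooth with $f(0,\cdot)=0$, then $f(A,\mathbf P)\in\mathcal C$, continuously in $f$.*

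Let $\delta$ be the largest diameter of a block, and put $w(x)=1+\max|\mathbf x_j|$. Every derivative of $a_\pi$ is $O(w(y)^d(1+\delta)^{-s})$ for all $s$, and $|w(x)-w(y)|\le\delta$. Schur's test gives
$$
\|w^s\partial^\nu A\psi\|\le C\|w^{s+d}\psi\|,\qquad
\|[w^s,A]\psi\|\le C\|w^{s+d-1}\psi\|. \tag{3}
$$
The bounded operators $A_\epsilon=(1+\epsilon w)^{-1}A(1+\epsilon w)^{-1}$ obey the second estimate uniformly. Their solutions therefore satisfy
$$
\Big|\frac d{dt}\|w^s\psi\|\Big|\le C\|w^{s+d-1}\psi\|.
$$
They converge, because $\|(A-A_\epsilon)\psi\|\le C\epsilon\|w^2\psi\|$. Spatial derivatives are controlled by $\psi(t)=\psi(0)+i\int A\psi$ and (3), and parameter derivatives by Duhamel's formula. For constant $A$ of order zero, all these bounds are polynomial in $t$.

On $\mathfrak h$ use $w=1+\operatorname{diam}x$, for which $|w(x)-w(y)|\le2\delta$. A derivative in $\mathbf P$ inserts the difference of the two mean positions and costs one power of $w$. The same proof applies.

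For the last assertion we use Dixmier's method [9]. In order zero put
$$
\|A\|_s=\sum_\pi\sum_{|\nu|\le s}\sup\,(1+\delta)^s|\partial^\nu a_\pi|.
$$
A joined block has diameter at most $C(\delta+\delta')$, so $\|AA'\|_s\le C_s\|A\|_s\|A'\|_s$ for $s>3N$. The series for $S(t)=e^{itA}-1$ therefore converges to a cluster kernel.

Its terms with $r$ blocks grow polynomially in $t$, by downward induction from $r=N$. To see this, split with $r$ colours. By (A) we may replace $A$ and $S$ by their split versions. Write $S=S_c+S'$, where $S_c$ has one block per colour and $S'$ has more. Then
$$
S_c(t)=i\int_0^te^{i(t-t')A}\big[A(1+S'(t'))\big]_c\,dt'.
$$
Fix one $y$-point of each colour at the origin. The bracket is then a Schwartz function, polynomially bounded by induction, and $e^{itA}$ acts on it with polynomial bounds. This completes the induction, and Duhamel's formula handles derivatives in $\lambda$. Fourier's formula $f(A,\mathbf P)=\int\check f(t,\mathbf P)S(t)\,dt$ finishes the proof of (C). Since polynomials are dense in $C^\infty$, continuous homomorphisms such as $\Delta'$ and $\tau$ respect this calculus.

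We next put perturbation theory into this form, by a version of the dressing transformation [9]. For an operator $Z$ built from the generators and a field, let $Z^{(2)}$ be the same operator in the tensor square of the representation, with the field acting on the first factor. Let $\mathcal D\subset\mathcal F$ be the finite-particle vectors with $C_c^\infty$ momentum wave functions. Let $\mathcal E\subset\mathcal F[[\lambda]]$ consist of the series $\sum\lambda^kA_k\Omega$, where each $A_k$ is a polynomial in $\phi$ smeared with test functions of compact momentum support.

**(D)** *There is a unitary $V:\mathcal D[[\lambda]]\to\mathcal E$, commuting with space translations and rotations, with the following property. Let $Z$ be $F(P)$, $\mathbf KF(P)$ or $F(P)\phi(0)F'(P)$, where $F,F'$ are smooth and vanish at large mass. The coefficients of $\hat Z=V^*ZV$ lie in $\mathcal C$, with orders $0,1,0$ respectively, and are continuous in $F,F'$. Their particle number has a bound independent of the power of $\lambda$, and*
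$$
\Delta\hat Z=(V\otimes V)^*Z^{(2)}(V\otimes V). \tag{4}
$$

Choose a smooth Lorentz invariant $\vartheta(p)$, equal to one on the mass shell and supported in $p^0>0$, $m^2/2<p^2<2m^2$. Multiply the component of $\phi$ which creates momentum $p$ by $\sqrt{2\omega}\,\vartheta(p)$, where $\omega=\sqrt{m^2+\mathbf p^2}$. Call the result at time zero $b^*(\mathbf y)$, and set
$$
B\psi=\sum_n\frac1{n!}\int\psi(y)\,b^*(\mathbf y_1)\cdots b^*(\mathbf y_n)\Omega\,d^{3n}y .
$$
Then $B=1+O(\lambda)$. The kernel of $B^*ZB$, with cutoffs $\chi(\mathbf P)$, is a symmetrized Wightman function. It is evaluated on one Schwartz function whose arguments are translated separately in space. The operator $\mathbf K$ contributes one linear factor. Between the cutoffs, $\phi(0)$ equals a smeared field, which supplies the pin.

Expand this kernel in truncated functions. Ruelle's estimate [10] states that each of them is a Schwartz function of the differences of the translations. Its proof is linear, so it applies in each order. Indeed, for two distant groups of points, locality lets us place either group on the right with a rapidly decreasing error. The energy created by a given group is at least $m$ in one ordering and at most $-m$ in the other. A smooth multiplier equal to one on the first range and zero on the second shows that both expressions decrease rapidly.

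Blocks containing only $b$ or only $b^*$ vanish by energy conservation, so the expansion has the form (2). Keeping the monochrome blocks factorizes the Wightman function, which gives (4) with $B$ in place of $V$. An $n$-particle term has mass at least $nm/\sqrt2$, which bounds the particle number.

The same argument applies to $G=B^*B$ and gives $\Delta G=G\otimes G$. This operator changes the free energy by at most a factor of two. It becomes a cluster kernel of compact momentum support after a cutoff on the free energy, so (A) applies to its products.

Suppose $G=1+\lambda^nG_n+\cdots$. Then $\Delta G_n=G_n\otimes1+1\otimes G_n$. Let $Y$ be the part of $G_n$ which raises the particle number, plus half the part which preserves it. It obeys the same identity, and $Y+Y^*=G_n$. Replacing $B$ by $Be^{-\lambda^nY}$ removes $G_n$ and preserves the factorization. Iteration gives an isometry $V=B\Gamma$ with $\Delta\Gamma=\Gamma\otimes\Gamma$. Since $\Gamma^*$ never raises the particle number, the uniform bound survives.

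Finally let $v\in\mathcal E$. The truncated expansion shows that $V^*v\in\mathcal D[[\lambda]]$. The vector $v-VV^*v$ is orthogonal to $V\mathcal D$. Its lowest nonzero coefficient would be orthogonal to $\mathcal D$, which is dense in $\mathcal F$. So $VV^*=1$, and (D) is proved. In particular $Z\mapsto\hat Z$ is multiplicative.

We now construct the exact dynamics, leaving out the vacuum for the moment. We use the following standard facts [6]. A representation of positive mass and energy has a Newton–Wigner operator $\mathbf X$. It is conjugate to $\mathbf P$, and its components commute with each other and with $M$. With $\mathbf Q=\frac12\{H^{-1},\mathbf K\}$,
$$
\mathbf X=\mathbf Q-\frac{\mathbf P\times(\mathbf J-\mathbf Q\times\mathbf P)}{M(H+M)},\qquad
\mathbf K=\tfrac12\{H,\mathbf X\}+\frac{\mathbf P\times(\mathbf J-\mathbf X\times\mathbf P)}{H+M}. \tag{5}
$$
Conversely, a rotation invariant operator $M\ge m$ on $\mathfrak h$ defines a unitary representation through (5), with $\mathbf X=\mathbf X_0$ and $H=\sqrt{M^2+\mathbf P^2}$.

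An *$E$-cutoff* is a real smooth function vanishing on $[E',\infty)$ for some $E'<E$. A *theory below $E$* is, for each $\lambda$, a positive-energy representation on a closed subspace of $\mathcal F\ominus\Omega$, with mass in $[m,E)$. Its particle number is bounded uniformly in $\lambda$, and space translations and rotations act as they do in $\mathcal F$. For every $E$-cutoff $f$, the operators $Z=f(M)$ and $Z=\mathbf Kf(M)$, extended by zero, must lie in $\mathcal C$ with orders $0$ and $1$, and must satisfy
$$
\Delta'Z=Z^{(2)},\qquad \tau Z=\hat Z. \tag{6}
$$
The first condition is cluster separability. The second is agreement with perturbation theory.

The free particle is a theory below $2m$. Indeed, by the choice of $\vartheta$, $B$ preserves the one-particle space and its complement. On that space it is a scalar by covariance, so $V$ is a phase there. Both sides of the first condition vanish.

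Call $Z$ an *expression below $E$* if it is a sum of products of operators $F(P)$ and $\mathbf KF(P)$, with $F$ vanishing for $M\ge E'$ and $E'<E$. Extra factors $\mathbf J$ and $\mathbf X_0$ are allowed. In $Z^{(2)}$ the factor $\mathbf X_0$ is the mean position of all the particles, and in $\hat Z$ it is left unchanged. By (A) and (C), (6) extends to all such expressions. By (5), $\mathbf Xf(M)$ is one of them.

We say that $A\in\mathcal C$ *represents* $Z$ if $\Delta'A=Z^{(2)}$ and $\tau A=\hat Z$. Two representatives differ by a negligible operator. Sums, products, adjoints and smooth functions of representatives represent the corresponding expressions.

**(E)** *Given a theory below $E$, every expression below $E+m$ has a representative with the same order, Hermiticity and Euclidean covariance.*

Each of two clusters has mass at least $m$. If their total mass is less than $E+m$, each therefore has mass less than $E$. Thus for compactly supported $F$,
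$$
F(P^{(2)})=\int\check F(a)\;U(a)u(P)\otimes U(a)u(P)\,d^4a, \tag{7}
$$
where $u$ is compactly supported in $M<E$ and equals one on all momenta that can contribute. The integrand is polynomially bounded by (C), apart from the Schwartz factor $\check F$. So (7) is a two-colour cluster kernel, as is its product with $\mathbf K^{(2)}$. By (6), both $\Delta'\otimes1$ and $1\otimes\Delta'$ turn $Z^{(2)}$ into the same expression in the third tensor power. Hence (B) gives $A$ with $\Delta'A=Z^{(2)}$.

By (4), (6) and (7), the series $\hat Z-\tau A=\sum\lambda^kc_k$ is connected. Let $\sigma\in C_c^\infty$ be real and equal to one near zero. As in Borel's lemma, $\sum\lambda^k\sigma(\lambda/\epsilon_k)c_k$ converges with all derivatives if $\epsilon_k\to0$ fast enough. The uniform bound on particle number in (D) keeps the sum in $\mathcal C$. Adding it to $A$ gives the representative. Both operations preserve the stated properties, which proves (E).

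Representatives obey the Poincaré relations only up to negligible errors. The main step removes these errors. It is modelled on lifting arguments for operator algebras [9].

**(F)** *Given a theory below $E\ge2m$, there is a theory below $E_+=E+7m/10$ which coincides with it at masses less than $E-m/5$.*

Choose a smooth nondecreasing $\kappa$ with $\kappa(t)=t$ for $t\le E_+$, equal to a constant $\mu$ for $t\ge E+9m/10$. Choose $v$ vanishing for $t\le E_+$, with $1-v$ an $(E+m)$-cutoff. By (E) there are $M'$ and $\mathbf X'$ such that
$$
\begin{aligned}
M'-\mu&\quad\text{represents}\quad\kappa(M)-\mu,\\
\mathbf X'-\mathbf X_0&\quad\text{represents}\quad(1-v^2)\mathbf X+v\mathbf X_0v-\mathbf X_0 .
\end{aligned}
$$
In the second line $v$ stands for $1-(1-v)(M)$. Both expressions are Hermitian and translation invariant. We work on the sectors with $1,\dots,N$ particles, with $N$ large enough for these operators and for the old theory.

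First we restore the old theory at low mass. Let $e$ be an $E$-cutoff equal to one for $t\le E-m/10$. With the old $M$ and $\mathbf X$, put $q=1-e(M)$ and
$$
M_1=qM'q+(1-q^2)M,\qquad \mathbf X_1=q\mathbf X'q+(1-q^2)\mathbf X .
$$
Then $M_1-\mu$ still represents $\kappa(M)-\mu$. Also $\mathbf X_1=\mathbf X_0+\mathbf A(\mathbf P)$, with $\mathbf A$ Hermitian and of order at most one. The old states with $M\le E-m/10$ reduce $M_1$, and $M_1=M$ on them.

Next we remove any unwanted low spectrum. Choose a smooth $\theta$, zero for $t\ge E-m/10$, with $t+\theta(t)\ge E-m/5$ everywhere. Put
$$
M_2=M_1+\theta(M_1)-\theta(M).
$$
The correction is negligible, since its two terms represent the same expression. On the old states just mentioned $M_2=M$, and on their complement $M_2\ge E-m/5$. In particular $M_2(0)\ge m$, by continuity in $\mathbf P$.

For every $E_+$-cutoff $f$, the operators $f(M_2)$ and $\mathbf X_1f(M_2)$ represent $f(M)$ and $\mathbf Xf(M)$. It follows that
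$$
[X_{1j},f(M_2)]\quad\text{and}\quad[X_{1j},X_{1k}]f(M_2)\quad\text{are negligible.} \tag{8}
$$
For the first, take adjoints. For the second, insert between the two position operators an $E_+$-cutoff equal to one on the support of $f$. Both operators in (8) are translation invariant.

Now regard $\mathbf X_1$ as a connection over momentum space, and pass to the radial (Fock–Schwinger) gauge:
$$
\frac d{dt}T(t\mathbf P)=i\,\mathbf P\cdot\mathbf A(t\mathbf P)\,T(t\mathbf P),\qquad T(0)=1 .
$$
By (C), $T$ is unitary, and $T$ and $T^*$ preserve Schwartz space smoothly in $\mathbf P$ and $\lambda$. Multiplication by them therefore preserves translation invariant negligible operators. Also $T$ commutes with translations and rotations. Define
$$
M_+=T\,M_2(0)\,T^*,\qquad \mathbf X_+=T\,\mathbf X_0\,T^* .
$$
Through (5) these give an exact unitary representation of the Poincaré group. No smallness of the coupling is needed.

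It remains to compare the new operators with $M_2$ and $\mathbf X_1$. Write $T^*\mathbf X_1T=\mathbf X_0+\boldsymbol\alpha$. The transport equation says $\mathbf P\cdot\boldsymbol\alpha=0$, and hence
$$
P_j\,T^*[X_{1j},X_{1k}]T=i(1+\mathbf P\cdot\nabla)\alpha_k .
$$
Integration along rays gives
$$
\big(T^*(f(M_2)-f(M_+))T\big)(\mathbf P)=-i\int_0^1P_j\big(T^*[X_{1j},f(M_2)]T\big)(t\mathbf P)\,dt, \tag{9}
$$
$$
\big(T^*(X_{1k}-X_{+k})f(M_+)T\big)(\mathbf P)=-i\int_0^1tP_j\big(T^*[X_{1j},X_{1k}]f(M_+)T\big)(t\mathbf P)\,dt. \tag{10}
$$
In (10) we used that $T^*f(M_+)T$ does not depend on $\mathbf P$. By (8) the right side of (9) is negligible, and then so is that of (10). Thus $f(M_+)$ and $\mathbf X_+f(M_+)$ lie in $\mathcal C$ and represent $f(M)$ and $\mathbf Xf(M)$. By (5) the same holds for the boosts.

If $f$ is an $(E-m/5)$-cutoff, then $f(M_2)=f(M)$ and $\mathbf X_1f(M)=\mathbf Xf(M)$ exactly. The right sides of (9) and (10) then vanish, so the old and new representations coincide below $E-m/5$.

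Restrict the new representation to $M_+<E_+$. In its tensor square below $E_+$, each factor has mass less than $E-3m/10$, where nothing has changed. So (6) holds, and (F) is proved.

We iterate (F) from $E=2m$. On each bounded range of masses the theory is eventually constant. Let $\mathcal H$ be the closed union of these stable parts, with the vacuum added. This gives $U$, property (i), and (6) at all masses.

The field is obtained by a second induction. A *field below $E$* is a Hermitian, Lorentz invariant form $\varphi$ on the bounded-energy vectors of $\mathcal H$ with $M<E$. We require that $f(M)\varphi f(M)$ lie in $\mathcal C$, with one pin and order zero, and obey (6) for every $E$-cutoff $f$. Its perturbative counterpart is $f(M)\phi(0)f(M)$. For $E=m$ only the vacuum is present, and we take $\varphi=0$.

Given a field below $E$, choose an $(E+m)$-cutoff $u$ equal to one up to $E_+$. The unpinned cluster has mass at least $m$, so the pinned one has mass less than $E$ on both sides. The proof of (E), with (7) on each side, gives a Hermitian, rotation invariant representative $\varphi'$ of $u(M)\varphi u(M)$. Its vacuum expectation value is zero. Put $\varphi_1=u(M)\varphi'u(M)$.

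The commutator $[\mathbf K,\varphi_1]$ represents zero, so it is negligible. For a boost $U(\Lambda)=e^{i\boldsymbol\beta\cdot\mathbf K}$,
$$
U(\Lambda)\varphi_1U(\Lambda)^*-\varphi_1=i\int_0^1e^{is\boldsymbol\beta\cdot\mathbf K}[\boldsymbol\beta\cdot\mathbf K,\varphi_1]e^{-is\boldsymbol\beta\cdot\mathbf K}\,ds. \tag{11}
$$
Between momentum cutoffs, and for bounded $\boldsymbol\beta$, only bounded energies occur. There the boost equals the flow of $F(P)\,\boldsymbol\beta\cdot\mathbf K\,F(P)$, with $F=1$ on a large compact set. By (C) this flow preserves Schwartz kernels. Hence (11) is negligible, smoothly in $\Lambda$.

Choose a real $\gamma\in C_c^\infty$ on the unit hyperboloid, normalized so that $\int\gamma(\Lambda^{-1}n)\,d\Lambda=1$ for Haar measure on the Lorentz group. Let $\Pi$ be the vacuum projection, let $\gamma(P/M)$ vanish on the vacuum, and set
$$
\varphi_2=\int U(\Lambda)\,\gamma(P/M)\,\varphi_1\,U(\Lambda)^*\,d\Lambda,\qquad
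\varphi_3=\tfrac12\big(\varphi_2(1+\Pi)+(1+\Pi)\varphi_2^*\big).
$$
At bounded energy the integral runs over a compact set. Both forms are Lorentz invariant. By (11), $\varphi_2-(1-\Pi)\varphi_1$ is negligible, and therefore so is $\varphi_3-\varphi_1$. With $e$ as before,
$$
\varphi_+=\varphi_3+e(M)(\varphi-\varphi_3)e(M)
$$
differs negligibly from $\varphi_3$ and agrees with $\varphi$ below $E-m/10$. As in (F), it is a field below $E_+$. Iteration gives a form $\varphi$ on all vectors of bounded energy.

Define
$$
\varphi(h)=\int h(x)\,U(x)\varphi\,U(x)^*\,d^4x .
$$
By Schur's test this form is bounded on each $\mathcal H_R$, with norm at most $C_R\|h\|_1$. Its energy-momentum transfer lies in the compact support of $\hat h$. This proves (ii).

A vacuum expectation value is unchanged by inserting suitable cutoffs $F(P)$ between its factors. Each factor $F\varphi(h)F'$ is then a pinned cluster kernel, smooth in $\lambda$, with Taylor series $V^*F\phi(h)F'V$. Since $VV^*=1$, this proves (iv).

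For (iii) take first $a=(0,\mathbf a)$. By (A), $[\varphi(h),\varphi(h'_a)]F(P)$ is a cluster kernel with pins at $0$ and $\mathbf a$. Give the pins different colours. By (6) and (A), $\Delta$ sends the product in either order to
$$
\big(\varphi(h)\otimes\varphi(h'_a)\big)F(P^{(2)}).
$$
So every term of the commutator has both pins in one block. Schur's test bounds it by $C(1+|\mathbf a|)^{-s}$. The bound also holds for all $\lambda$-derivatives, uniformly on bounded sets of test functions. A vector with $|a^0|\le b|\mathbf a|$ is the image of a spatial vector of comparable length under a boost in a fixed compact set. Covariance now gives (iii).

The same colouring shows that a truncated vacuum expectation value is the term with all pins in one block. It therefore decreases rapidly with spatial separation. By covariance, the one-particle part of $\varphi(h)\Omega$ is $\zeta(\lambda)$ times its free value, where $\zeta$ is smooth and $\zeta(0)=1$. Rapid clustering, an isolated mass shell and $\zeta\neq0$ are the hypotheses of the Haag–Ruelle construction [10]. It gives incoming and outgoing states, with the scalar products of Fock space, as the limits for $t\to\mp\infty$ of
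$$
\Psi_t=\zeta^{-n}\varphi(h_{1,t})\cdots\varphi(h_{n,t})\Omega,\qquad
\hat h_{j,t}(p)=e^{i(p^0-\omega)t}\hat h_j(p).
$$
Here the $\hat h_j$ are supported near disjoint pieces of the mass shell.

Since $\varphi(h_{j,t})\Omega$ is constant, $\dot\Psi_t$ is a sum of terms containing a commutator. By nonstationary phase, its two fields are concentrated at time $t$ at a mutual distance proportional to $|t|$, up to rapidly decreasing errors. The other factors and their $\lambda$-derivatives grow polynomially, by (C). The equal-time bound above then gives $\|\partial_\lambda^k\dot\Psi_t\|=O(|t|^{-s})$ for all $k$ and $s$, locally uniformly in $\lambda$. So the limits commute with all derivatives in $\lambda$. By (iv), the Taylor coefficients of the amplitudes are the same limits taken in perturbation theory. This proves (v) and completes the proof of the theorem.

Let us review the argument. The theory below mass $E$ determines all disconnected processes below $E+m$, and perturbation theory supplies the connected ones. The result violates relativity only by terms which are connected and smaller than every power of the coupling. Parallel transport from the rest frame removes these terms without disturbing the clusters or the lower energies. The length $1/E$ can therefore be reduced to zero with no divergence appearing at any stage.

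Several things are not proved. We do not claim that the field is tempered or strictly local, so the conjecture in [5] remains open. We have not shown that the scattering states are complete. The theory depends on choices which no order of perturbation theory can detect, and it exists for either sign of $\lambda$. Finally, the mass gap is used at every step, so electrodynamics and gravitation, which [1] also discusses, are not covered.

**References**

1. *Quantum Field Theory without divergences: Quantum Spacetime*, G. H. Gadiyar, preprint IITM-TH-94-03, 1994.

2. *Non-local quantum theory of the scalar field*, G. V. Efimov, Commun. Math. Phys. 5, 42, 1967.
*A proof of the unitarity of S-matrix in a nonlocal quantum field theory*, V. A. Alebastrov and G. V. Efimov, Commun. Math. Phys. 31, 1, 1973.
*Cutkosky rules for superstring field theory*, R. Pius and A. Sen, JHEP 10, 024, 2016.

3. *Ultraviolet finite quantum field theory on quantum spacetime*, D. Bahns, S. Doplicher, K. Fredenhagen and G. Piacitelli, Commun. Math. Phys. 237, 221, 2003.
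*Perturbative Algebraic Quantum Field Theory on Quantum Spacetime: Adiabatic and Ultraviolet Convergence*, S. Doplicher, G. Morsella and N. Pinamonti, arXiv:1906.05855.

4. *Wedge-local quantum fields and noncommutative Minkowski space*, H. Grosse and G. Lechner, JHEP 11, 012, 2007.
*A class of nontrivial weakly local massive Wightman fields with interpolating properties*, H. Baumgärtel and M. Wollenberg, Commun. Math. Phys. 94, 331, 1984.
*The $:\!\phi^4_4\!:$ quantum field theory, II*, E. P. Osipov, arXiv:hep-th/9608115.
*Almost Local Field Theory*, M. Martinis, thesis, Imperial College, 1966, following a suggestion of R. F. Streater.

5. *Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models*, M. Aizenman and H. Duminil-Copin, Ann. Math. 194, 163, 2021.
*Could four-dimensional $\phi^4$ theory exist beyond the usual triviality arguments?*, A. Ragin, arXiv:2610.12672.

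6. *Localized states for elementary systems*, T. D. Newton and E. P. Wigner, Rev. Mod. Phys. 21, 400, 1949.
*Relativistic particle dynamics II*, B. Bakamjian and L. H. Thomas, Phys. Rev. 92, 1300, 1953.
*Relativistic particle systems with interaction*, L. L. Foldy, Phys. Rev. 122, 275, 1961.

7. S. N. Sokolov, Dokl. Akad. Nauk SSSR 233, 575, 1977.
*Relativistic quantum mechanics of particles with direct interactions*, F. Coester and W. N. Polyzou, Phys. Rev. D 26, 1348, 1982.
*Relativistic Quantum Mechanics – Particle Production and Cluster Properties*, W. N. Polyzou, arXiv:nucl-th/0302023.
*Cluster properties and particle production in Poincaré invariant quantum mechanics*, W. N. Polyzou, arXiv:1001.4745.

8. *The role of locality in perturbation theory*, H. Epstein and V. Glaser, Ann. Inst. H. Poincaré A 19, 211, 1973.
*Adiabatic limit in perturbation theory*, H. Epstein and V. Glaser, in *Renormalization Theory*, G. Velo and A. S. Wightman Eds., 1976.
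*Infrared problem in perturbative quantum field theory*, P. Duch, arXiv:1906.00940, Sec. 2.4, for the statement for interacting fields.

9. *Opérateurs de rang fini dans les représentations unitaires*, J. Dixmier, Publ. Math. IHES 6, 1960.
*Clothed particle operators in simple field theories*, O. W. Greenberg and S. S. Schweber, Nuovo Cimento 8, 378, 1958.
*Lifting Solutions to Perturbing Problems in C\*-Algebras*, T. A. Loring, 1997.

10. *Quantum field theories with composite particles and asymptotic conditions*, R. Haag, Phys. Rev. 112, 669, 1958.
*On the asymptotic condition in quantum field theory*, D. Ruelle, Helv. Phys. Acta 35, 147, 1962.
*On the connection between the LSZ and Wightman quantum field theory*, K. Hepp, Commun. Math. Phys. 1, 95, 1965.
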